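\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\bGamma}{{\mathbf\Gamma}}
\newcommand{\bSigma}{{\mathbf\Sigma}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{\mathcal{O}_p}
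\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\def\eop{\hfill $\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{slemma}{Lemma}
\renewcommand{\theslemma}{S\arabic{slemma}}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{A short proof of the limiting laws for a diverging number of spiked eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the limiting laws of Hu, Zhang, Guo and Zhu for the $k$ largest sample eigenvalues in a general spiked covariance model. We pass from the population covariance matrix to the sample covariance matrix one observation at a time, and show that no eigenvalue crosses a suitable threshold on the way. The Sherman--Morrison formula describes each step, and one supermartingale controls the whole path. No limit theorem of random matrix theory is used, not even the Marchenko--Pastur law. Under a finite fourth moment, with spikes of arbitrary size, the argument gives the limits and the rate $\sqrt{k/n}$ for $k=o(n)$, and asymptotic normality for $k=o(n^{1/2})$. The original conditions were $k=o(n^{1/4})$ and $k=o(n^{1/5})$, respectively, or $k=o(n^{1/3})$ for Gaussian data.
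\end{abstract}

\section{Introduction}\label{sec:intro}

Principal component analysis summarizes a data set by the leading eigenvalues and eigenvectors of its sample covariance matrix. When the dimension is comparable to the sample size, these eigenvalues are biased. One needs to know the bias both to estimate the population eigenvalues and to decide how many components to keep.

Let $\x_1,\ldots,\x_n\in\mathbb{R}^p$ be independent centered observations whose covariance matrix $\bSigma$ has eigenvalues $\lambda_1\ge\cdots\ge\lambda_p$, and let $d_1\ge\cdots\ge d_p$ be the eigenvalues of $\bS_n=\sum_m\x_m\x_m^\top/n$. In a spiked covariance model \citep{Johnstone:2001}, the first $k$ population eigenvalues, the spikes, stand apart from the others, the bulk. For fixed $k$, the behavior of $d_1,\ldots,d_k$ was determined by \citet{BBP:2005}, \citet{Baik:Silverstein:2006}, \citet{Paul:2007}, \citet{Bai:Yao:2008,Bai:Yao:2012} and \citet{Zhang:2022}, among others. \citet{Cai:Han:Pan:2020} allowed $k=o(n^{1/6})$ when the spikes diverge. \citet{HZGZ}, referred to as HZGZ below, allowed a diverging $k$, a general bulk, and bounded and unbounded spikes together. Their Theorem 1 identifies the limit of $d_i$ and gives a consistent estimator of $\lambda_i$; it is the basis of their high-dimensional criteria for estimating $k$. Their Theorems 2 and 3 add rates of convergence and asymptotic normality. Our aim is a simple proof of these three theorems.

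Existing proofs rest on substantial results of random matrix theory. \citet{Baik:Silverstein:2006} and \citet{Bai:Yao:2012} deduce the limits from the exact separation theorem of \citet{Bai:Silverstein:1998,Bai:Silverstein:1999}. The deduction is short, but the difficulty lies in that theorem. HZGZ reduce the problem to a $k\times k$ determinant equation and expand the determinant and its cofactors, which is where their restrictions on $k$ arise. They import the location of the bulk spectrum, the central limit theorem for linear spectral statistics of \citet{Bai:Silverstein:2004}, and a central limit theorem for random quadratic forms from \citet{Zhang:2022}. \citet{Huang:2018} treats bounded perturbations of rank $o(n)$ by counting the signs of the eigenvalues of a similar $k\times k$ matrix. He assumes orthogonal invariance, or else a logarithmic Sobolev inequality, which he combines with an isotropic local law.

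We instead add the observations one at a time and follow the inverse of a single real symmetric matrix. This idea has several sources. Rank-one updates against a moving barrier are due to \citet{BSS:2012} and \citet{Srivastava:Vershynin:2013}. \citet{Chafai:Tikhomirov:2018} used them to recover the sharp spectral edges when $\bSigma=\bI$, and asked whether the method extends to other population covariance matrices. Closest to our argument is the work of \citet{Cheng:Montanari:2024} on ridge regression, where the population covariance is exchanged for the observations step by step, so that a positive definite resolvent is nearly a martingale. The random characteristics of \citet{vonSoosten:Warzel:2019} are a continuous-time relative. What we add is to run such a path with an \emph{indefinite} matrix, and to observe that the traces of the first, second and fourth powers of its normalized inverse obey a closed inequality. This keeps the matrix invertible, so that its number of negative eigenvalues is conserved.

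\textbf{Main contributions.} First, we prove an in-probability version of exact separation in about two pages, from the Sherman--Morrison formula and the second moments of quadratic forms. Second, we deduce the limits of the spiked sample eigenvalues and their rate together, by comparison with a model whose $k$ spikes are equal. Gaussian and non-Gaussian data, bounded and unbounded spikes, and simple and tied spikes need no separate treatment, and $k=o(n)$ suffices. Third, the martingale central limit theorem, applied along the same path, gives asymptotic normality for $k=o(n^{1/2})$. We do not revisit the joint law of tied spikes or the information criteria in HZGZ.

Section \ref{sec:asy} states the assumptions, the theorems and the key lemma. The Supplementary Materials that follow it contain the complete proofs.

\section{Asymptotics of the spiked sample eigenvalues}\label{sec:asy}

We first fix notation. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\preceq$ for the positive semi-definite order, and $\mu_j(\cdot)$ for the $j$-th largest eigenvalue. The letter $C$ denotes constants that do not depend on $n$, which is always taken large, and w.h.p.\ means with probability tending to one. Let $\bSigma=\bGamma\Diag\{\lambda_1,\ldots,\lambda_p\}\bGamma^\top$ with $\bGamma$ orthogonal. For $x>\lambda_{k+1}$, define
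\[
\theta_n(x)=1+\frac1n\sum_{j>k}\frac{\lambda_j}{x-\lambda_j},\qquad
\psi_n(x)=x\theta_n(x),\qquad\text{so that}\qquad
\psi_n'(x)=1-\frac1n\sum_{j>k}\frac{\lambda_j^2}{(x-\lambda_j)^2}.
\]
The estimator of $\lambda_i$, due to \citet{Bai:Ding:2012}, is
\[
\hat\lambda_i=\frac{d_i}{\hat\theta_n(d_i)},\qquad
\hat\theta_n(d)=1+\frac1n\sum_{j>k}\frac{d_j}{d-d_j}.
\]
Our $\psi_n$ is that of HZGZ. In their notation $\hat\theta_n(d)=-d\,\hat{\underline s}_n(d)$, so $\hat\lambda_i=-1/\hat{\underline s}_n(d_i)$.

\begin{assumption}\label{ass1}
$\x_m=\bSigma^{1/2}\y_m$, where the entries of $\y_1,\ldots,\y_n$ are independent copies of a fixed random variable $Y$ with $\E Y=0$, $\E Y^2=1$ and $\E Y^4=\nu_4<\infty$.
\end{assumption}

\begin{assumption}\label{ass2}
$p=\OO(n)$, $1\le k<p$ and $k=o(n)$.
\end{assumption}

\begin{assumption}\label{ass3}
There is a constant $\kappa>0$ such that $\lambda_{k+1}/\lambda_k\le1-\kappa$ and $\psi_n'(\lambda_k)\ge\kappa$.
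\end{assumption}

Thus $1\le\theta_n\le C$ and $\kappa\le\psi_n'\le1$ on $[\lambda_k,\infty)$.

HZGZ assume that $(p-k)/n\to c$, that $\lambda_{k+1}$ is bounded, that the empirical law of the bulk converges to some $H$, and that $\lambda_k>\lambda_{k+1}$ and $\psi'(\lambda_k)>0$, where $\psi'(x)=1-c\int t^2(x-t)^{-2}dH(t)$. When the eigenvalues vary with $n$, we read these two strict inequalities as holding with a margin independent of $n$. Their proof uses them in this way, since it keeps $d_k$ away from the bulk sample eigenvalues. Some margin is also necessary: if $k=1$, $p=n$ and $\bSigma=\Diag\{10,10-n^{-2},1,\ldots,1\}$, then $d_1=\Op(1)$ while $\psi_n(\lambda_1)\to\infty$. With this reading their conditions imply Assumption \ref{ass3}. Indeed, weak convergence gives $\psi_n'(\lambda_k)-\psi'(\lambda_k)\to0$ along every subsequence on which $\lambda_k$ and $\lambda_{k+1}$ converge in $[0,\infty]$.

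Our first result gives the limits of $d_i$ and $\hat\lambda_i$, simultaneously for all spikes.

\begin{theorem}\label{thm1}
Under Assumptions \ref{ass1}--\ref{ass3},
\[
\max_{1\le i\le k}\left|\frac{d_i}{\psi_n(\lambda_i)}-1\right|\stackrel{p}{\longrightarrow}0,\qquad
\max_{1\le i\le k}\left|\frac{\hat\lambda_i}{\lambda_i}-1\right|\stackrel{p}{\longrightarrow}0.
\]
\end{theorem}

This contains Theorem 1 of HZGZ, which requires $k=o(n^{1/3})$ for Gaussian data and $k=o(n^{1/4})$ otherwise.

We next describe the tool behind it. For a $p\times p$ matrix $\bT\succeq0$, let
\[
\bS(\bT)=\frac1n\sum_{m=1}^n\bT^{1/2}\y_m\y_m^\top\bT^{1/2},
\]
so that $\bS_n=\bS(\bSigma)$. If $1$ is not an eigenvalue of $\bT$, put
\[
h=n^{-1/2},\qquad \bG_0=h\bT(\bI-\bT)^{-1},\qquad \theta=1+h\tr\bG_0,\qquad q_0=\tr\bG_0^2 .
\]
We call a deterministic sequence $\bT=\bT_n$ of such matrices \emph{regular} if
\[
\theta>0,\qquad \limsup_n q_0<1,\qquad \|\bG_0\|\to0 .
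\]
We join $\bB_0=\bI-\bT$ to $\bB_n=\bI-\bS(\bT)/\theta$ by the path
\begin{equation}\label{eq:path}
\bB_m=\bI-\Big(1-\frac mn\Big)\bT-\frac1{n\theta}\sum_{j\le m}\bT^{1/2}\y_j\y_j^\top\bT^{1/2},\qquad 0\le m\le n .
\end{equation}

\begin{lemma}\label{lem:key}
Suppose Assumption \ref{ass1} holds and $\bT$ is regular. Then, w.h.p., the matrices $\bB_0,\ldots,\bB_n$ are invertible and have the same number of negative eigenvalues. In particular, $\bS(\bT)$ has as many eigenvalues above $\theta$ as $\bT$ has above $1$.
\end{lemma}

Lemma \ref{lem:key} is a version of the theorem of \citet{Bai:Silverstein:1999}. It holds in probability rather than almost surely, but it lets eigenvalues of $\bT$ approach $1$, and this yields a rate. The intuition is that $\theta$ is chosen to make $\bG_m=h\bT^{1/2}\bB_m^{-1}\bT^{1/2}$ nearly a martingale. In the time $t=m/n$, its squared Frobenius norm $q$ nearly solves $q'=q^2$, and the solution stays finite on $[0,1]$ exactly when $q_0<1$. In our applications $q_0=1-\psi_n'+o(1)$, which explains the condition on $\psi_n'$.

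\begin{theorem}\label{thm2}
Under Assumptions \ref{ass1}--\ref{ass3}, for every deterministic sequence $i=i_n\le k$,
\[
\frac{d_i-\psi_n(\lambda_i)}{\lambda_i}=\Op\big(\sqrt{k/n}\big),\qquad
\frac{\hat\lambda_i-\lambda_i}{\lambda_i}=\Op\big(\sqrt{k/n}\big).
\]
\end{theorem}

Theorems 2 and 2$^*$ of HZGZ give this rate for Gaussian data and the rate $k/\sqrt n$ otherwise, under conditions on the spacing or the multiplicity of the spikes. The rate $\sqrt{k/n}$ also appears in the setting of \citet{Huang:2018}.

For the fluctuations, define
\[
\tau_i^2=\frac{2}{\psi_n'(\lambda_i)}+(\nu_4-3)\sum_{j=1}^p\Gamma_{ji}^4,\qquad \sigma_i=\psi_n'(\lambda_i)\tau_i .
\]

\begin{theorem}\label{thm3}
Suppose Assumptions \ref{ass1}--\ref{ass3} hold and $k=o(n^{1/2})$. Let $i=i_n\le k$ be a deterministic sequence such that $\min_{j\ne i}|\lambda_j/\lambda_i-1|$ and $\tau_i$ are bounded away from zero. Then
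\[
\frac{\sqrt n\,(d_i-\psi_n(\lambda_i))}{\lambda_i\sigma_i}\stackrel{d}{\longrightarrow}N(0,1),\qquad
\frac{\sqrt n\,(\hat\lambda_i-\lambda_i)}{\lambda_i\tau_i}\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{theorem}

Theorem 3 of HZGZ has the same conclusion when all spikes are separated and $k=o(n^{1/3})$ for Gaussian data or $k=o(n^{1/5})$ otherwise. The condition on $\tau_i$ is not stated there. It is automatic unless $Y=\pm1$, because $\tau_i^2\ge\min(2,\nu_4-1)$. For $Y=\pm1$ it cannot simply be dropped: if $k=2$ and $\bSigma=\Diag\{2^{n+1},2^n,1,\ldots,1\}$, then $d_1/\lambda_1-1$ is of order $1/n$, while $\sigma_1$ and $\theta_n(\lambda_1)-1$ are exponentially small. The proof also shows that, with the centering $\psi_n(\lambda_i)$, the range $k=o(n^{1/2})$ cannot be enlarged.

\bigskip
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHsection}{S\arabic{section}}
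\renewcommand{\theHequation}{S\arabic{equation}}
\setcounter{section}{0}
\setcounter{equation}{0}

\begin{center}
{\Large\bf Supplementary Materials}
\end{center}

\section{Auxiliary lemmas}\label{sec:aux}

Lemma \ref{lem:key} uses only Lemmas \ref{lem:quad} and \ref{lem:step}. Lemmas \ref{lem:bulk} and \ref{lem:clt} are consequences of its proof; the former is needed only for $\hat\lambda_i$, and the latter only for Theorem \ref{thm3}.

Besides elementary linear algebra and probability, we use three textbook facts. First, $\bS(\bT)$ has the same eigenvalues as $\bS(\bI)^{1/2}\bT\bS(\bI)^{1/2}$, so Weyl's inequalities give, for $a>0$,
\begin{equation}\label{eq:weyl}
\bT\preceq a\bT'+\bR,\quad \operatorname{rank}\bR\le r
\quad\Longrightarrow\quad
\mu_{j+r}(\bS(\bT))\le a\,\mu_j(\bS(\bT')).
\end{equation}
Second, martingale differences satisfy $\|\sum_j\xi_j\|_{L^4}^2\le C\sum_j\|\xi_j\|_{L^4}^2$, by Burkholder's inequality. Third, the row sums of a martingale difference array tend in law to $N(0,1)$ if the sum of the conditional variances tends to $1$ in probability and the conditional Lindeberg condition holds. For the last two, see \citet[Theorem 2.10 and Corollary 3.1]{Hall:Heyde:1980}.

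\begin{slemma}\label{lem:quad}
Let $\y$ be distributed as $\y_1$, and write $Q(\bA)=\y^\top\bA\y-\tr\bA$ for symmetric $\bA$. Then
\begin{equation}\label{eq:cov}
\E Q(\bA)Q(\bA')=2\tr\bA\bA'+(\nu_4-3)\sum_jA_{jj}A'_{jj}.
\end{equation}
Hence $\E Q(\bA)^2\le C\|\bA\|_F^2$, and $\E\|\bM\y\|^4\le C\|\bM\|_F^4$ for every matrix $\bM$. The variables $Q(\bA)^2$, over all $p$ and all $\|\bA\|_F\le1$, are uniformly integrable.
\end{slemma}

We now attach a recursion to a regular $\bT$. Given $\bG=\bG_m$ and $\y=\y_{m+1}$, set
\[
\bF=\bG(\bI+h\bG)^{-1},\qquad e=h(\y^\top\bF\y-\tr\bG_0),\qquad
\mathcal E=\{|e|\le1/2,\ h\|\bF\y\|^2\le1\}.
\]
Let $w=1/(1-e)$ on $\mathcal E$ and $w=0$ otherwise, and define $\bG_{m+1}=\bF+hw\bF\y\y^\top\bF$. We will see that this computes $h\bT^{1/2}\bB_m^{-1}\bT^{1/2}$ as long as the events $\mathcal E$ occur. Since $\bG-\bF=h\bG\bF$, the increment is
\begin{equation}\label{eq:D}
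\bD=\bG_{m+1}-\bG_m=h(w\bF\y\y^\top\bF-\bG\bF)=h\bF(w\y\y^\top-\bI-h\bG)\bF .
\end{equation}
We monitor the recursion through
\begin{equation}\label{eq:V}
V_m=(\tr\bG_m-\tr\bG_0)^2+(\tr\bG_m^2-q_m)^2+\tr\bG_m^4+h^2,\qquad q_m=\frac{q_0}{1-q_0m/n}.
\end{equation}
By regularity, $q_m\le C$ and $V_0\to0$. We stop the recursion, and freeze $V_m$, at the first $m$ with $V_m>1$. Before then $\|\bG\|\le1$ and $\|\bG\|_F\le C$. In particular $\bF$ is well defined, it commutes with $\bG$, and its eigenvalues are those of $\bG$ multiplied by $1+\OO(h)$.

Write $V=V_m$, and let $\E_m$ and $\PP_m$ denote conditioning on $\y_1,\ldots,\y_m$. In all one-step estimates, the bounds implied by $C$, $\OO(\cdot)$ and $o(\cdot)$ are deterministic and uniform in $m$. We often use $h\le\sqrt V$.

\begin{slemma}\label{lem:step}
At a step with $V\le1$,
\begin{equation}\label{eq:w}
\PP_m(\mathcal E^c)=o(h^2),\quad \E_m(w-1-e)^2=o(h^2),\quad \E_m(w-1)^2\le Ch^2,\quad |\E_me|\le Ch\sqrt V .
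\end{equation}
If $\bA$ is symmetric and determined by $\y_1,\ldots,\y_m$, then $\zeta(\bA)=w\,\y^\top\bA\y-\tr\bA$ satisfies
\begin{equation}\label{eq:zeta}
|\E_m\zeta(\bA)|\le Ch\big(\|\bA\|_F+\sqrt V\,|\tr\bA|\big),\qquad
\E_m\zeta(\bA)^2\le C\big(\|\bA\|_F^2+h^2(\tr\bA)^2\big).
\end{equation}
\end{slemma}

\begin{slemma}\label{lem:bulk}
Under Assumptions \ref{ass1}--\ref{ass3}, there is a constant $\epsilon>0$ such that, for every deterministic sequence $\lambda\ge(1-o(1))\lambda_k$, we have $d_{k+1}\le(1-\epsilon)\psi_n(\lambda)$ w.h.p.\ and
\[
\hat\theta_n(\psi_n(\lambda))=\theta_n(\lambda)+\Op(k/n).
\]
\end{slemma}

\begin{slemma}\label{lem:clt}
Let $\bT$ be regular, and let $\bu$ be a deterministic unit vector with $\bT\bu=\bu/2$. If $\tau^2=2/(1-q_0)+(\nu_4-3)\sum_ju_j^4$ is bounded away from zero, then
\[
\frac{\sqrt n}{\tau}\Big(\frac12\bu^\top\bB_n^{-1}\bu-1\Big)\stackrel{d}{\longrightarrow}N(0,1).
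\]
\end{slemma}

These four lemmas are proved in Section \ref{sec:proofaux}.

\section{Proofs of main results}

Let $\bP$ be the orthogonal projection onto the span of the first $k$ columns of $\bGamma$, and let $\bSigma_2=(\bI-\bP)\bSigma$ be the bulk part of $\bSigma$.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

We compare with a model whose spikes are all equal. For $\lambda\in[\lambda_k,\infty]$, let $U(\lambda)$ and $L(\lambda)$ be the largest and the $k$-th largest eigenvalue of $\bS(\bP+\bSigma_2/\lambda)$. The matrix $\bSigma/\lambda_i-(\bP+\bSigma_2/\lambda_i)$ has at most $i-1$ positive and at most $k-i$ negative eigenvalues. By \eqref{eq:weyl},
\begin{equation}\label{eq:sandwich}
L(\lambda_i)\le d_i/\lambda_i\le U(\lambda_i),\qquad 1\le i\le k .
\end{equation}

Take a deterministic sequence $\lambda\in[\lambda_k,\infty]$, with the convention $\theta_n(\infty)=\psi_n'(\infty)=1$. Take $\delta\to0$ with $\delta\sqrt{n/k}\to\infty$, and consider
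\[
\bT_\pm=(1\pm\delta)\bP+\bSigma_2/\lambda .
\]
For either sign, $\bG_0$ has $k$ eigenvalues of size $\OO(h/\delta)$, and the others are $h\lambda_j/(\lambda-\lambda_j)=\OO(h)$, $j>k$. Therefore
\[
\|\bG_0\|\to0,\qquad q_0=1-\psi_n'(\lambda)+o(1),\qquad
\theta_\pm=\theta_n(\lambda)+\OO\Big(\frac{k}{n\delta}\Big)=\theta_n(\lambda)+o(\delta),
\]
and $\bT_\pm$ are regular. Now $\bT_+$ has $k$ eigenvalues above $1$, $\bT_-$ has none, and
$\bT_+/(1+\delta)\preceq\bP+\bSigma_2/\lambda\preceq\bT_-/(1-\delta)$.
Lemma \ref{lem:key} and \eqref{eq:weyl} give, w.h.p.,
\[
\frac{\theta_+}{1+\delta}\le L(\lambda)\le U(\lambda)\le\frac{\theta_-}{1-\delta}.
\]
As $\delta\sqrt{n/k}$ may diverge arbitrarily slowly, both $L(\lambda)$ and $U(\lambda)$ equal $\theta_n(\lambda)+\Op(\sqrt{k/n})$. Together with Lemma \ref{lem:bulk}, this shows that
\begin{equation}\label{eq:Delta}
\Delta(\lambda):=|L(\lambda)-\theta_n(\lambda)|+|U(\lambda)-\theta_n(\lambda)|+|\hat\theta_n(\psi_n(\lambda))-\theta_n(\lambda)|=\Op\big(\sqrt{k/n}\big),
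\end{equation}
where the last term is zero at $\lambda=\infty$.

We may work on the event $d_{k+1}\le(1-\epsilon)\psi_n(\lambda_k)$ of Lemma \ref{lem:bulk}. There $L$, $U$ and $\hat\theta_n\circ\psi_n$ are nonincreasing on $[\lambda_k,\infty]$. So is $\theta_n$, which is continuous with values in $[1,C]$. For any fixed $\eta>0$, apply \eqref{eq:Delta} on a grid of $\OO(1/\eta)$ points from $\lambda_k$ to $\infty$ along which $\theta_n$ drops by at most $\eta$ at a time. By monotonicity,
\begin{equation}\label{eq:sup}
\sup_{\lambda\ge\lambda_k}\Delta(\lambda)\stackrel{p}{\longrightarrow}0 .
\end{equation}

Put $z_i=\psi_n(\lambda_i)$. By \eqref{eq:sandwich} and $z_i\ge\lambda_i$,
\[
|d_i/z_i-1|\le|d_i-z_i|/\lambda_i\le\Delta(\lambda_i).
\]
By \eqref{eq:sup}, w.h.p.\ these quantities are at most $\epsilon/2$ for all $i\le k$. Then $d_i$ and $z_i$ both exceed $d_{k+1}$ by at least $\epsilon z_i/2$, so $\hat\theta_n(d_i)\ge1$ and $|\hat\theta_n(d_i)-\hat\theta_n(z_i)|\le C|d_i/z_i-1|$. Hence
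\[
|\hat\lambda_i/\lambda_i-1|\le|d_i/\lambda_i-\hat\theta_n(d_i)|\le C\Delta(\lambda_i).
\]
The last two displays give Theorem \ref{thm1} by \eqref{eq:sup}, and Theorem \ref{thm2} by \eqref{eq:Delta}. \eop

\subsection{Proof of Theorem \ref{thm3}}

Fix $t\in\mathbb R$, let $\bu$ be the $i$-th column of $\bGamma$, and set
\[
\lambda=\lambda_i(1+t\tau_ih),\qquad
\bT=\frac{\bSigma-\lambda_i\bu\bu^\top}{\lambda}+\frac12\bu\bu^\top,\qquad
\gamma=1-\frac{\lambda}{2\lambda_i}=\frac{1-t\tau_ih}{2}.
\]
The eigenvalues of $\bG_0/h$ are $1$ and $\lambda_j/(\lambda-\lambda_j)$, $j\ne i$, and they are bounded because $\lambda_i$ is separated. Thus $q_0=1-\psi_n'(\lambda_i)+o(1)$, and Taylor's formula at $\lambda_i$ gives
\begin{equation}\label{eq:center}
\lambda\theta=\psi_n(\lambda_i)+\frac{\lambda_i}{n}\sum_{j\le k,\,j\ne i}\frac{\lambda_j}{\lambda_i-\lambda_j}+\lambda_i\sigma_ih\,(t+o(1)).
\end{equation}
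The second term is $\OO(\lambda_ik/n)$. So $\bT$ is regular, and by Lemma \ref{lem:key}, w.h.p.\ $\bB_n$ is invertible with $i-1$ negative eigenvalues.

With $\bJ=(\bI-\gamma\bu\bu^\top)^{-1/2}$ we have $(\bSigma/\lambda)^{1/2}=\bJ\bT^{1/2}$, and hence
\[
\bI-\bS_n/(\lambda\theta)=\bJ(\bB_n-\gamma\bu\bu^\top)\bJ .
\]
Therefore $d_i<\lambda\theta$ if and only if the $i$-th smallest eigenvalue of $\bB_n-\gamma\bu\bu^\top$ is positive. By interlacing, the $i-1$ eigenvalues before it are negative and those after it are positive. Its sign is thus the sign of
$\det(\bB_n-\gamma\bu\bu^\top)/\det\bB_n=1-\gamma\bu^\top\bB_n^{-1}\bu$.
With $\Phi$ the standard normal distribution function, Lemma \ref{lem:clt} now gives
\[
\PP(d_i<\lambda\theta)
=\PP\left\{\frac{\sqrt n}{\tau_i}\Big(\frac12\bu^\top\bB_n^{-1}\bu-1\Big)<\frac{t}{1-t\tau_ih}\right\}+o(1)\longrightarrow\Phi(t).
\]
Since $k/n=o(h)$, the first claim follows from \eqref{eq:center}.

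In particular $\PP\{d_i\le\psi_n(\lambda)\}\to\Phi(t)$. The map $d\mapsto d/\hat\theta_n(d)$ is strictly increasing on $(d_{k+1},\infty)$, which w.h.p.\ contains $d_i$ and $\psi_n(\lambda)$. It sends $d_i$ to $\hat\lambda_i$ and, by Lemma \ref{lem:bulk}, it sends $\psi_n(\lambda)$ to $\lambda(1+o_p(h))$. Hence
$\PP\{\sqrt n(\hat\lambda_i-\lambda_i)/(\lambda_i\tau_i)\le t+o_p(1)\}\to\Phi(t)$
for every $t$, which is the second claim. \eop

\medskip
The argument for $d_i$ works for every $k=o(n)$ if the second term of \eqref{eq:center} is kept in the centering. For $i=k$, that term is at most $-\lambda_k(k-1)/n$, so it can be omitted only when $k=o(n^{1/2})$.

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:proofkey}

We first show that, at every step with $V\le1$,
\begin{equation}\label{eq:drift}
\E_mV_{m+1}\le(1+Ch^2)V .
\end{equation}

Consider the terms linear in $\bD$. By \eqref{eq:D},
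\[
\tr\bG^j\bD=h\zeta(\bG^j\bF^2)-h^2\tr\bG^{j+1}\bF^2 .
\]
For $j=0,1$ we have $\|\bG^j\bF^2\|_F\le C\sqrt V$ and $|\tr\bG^j\bF^2|\le C$. For $j=3$ both quantities are at most $C\tr\bG^4\le CV$. In each case $|\tr\bG^{j+1}\bF^2|\le C\|\bG^j\bF^2\|_F$. So \eqref{eq:zeta} gives
\begin{equation}\label{eq:lin}
\begin{gathered}
|\E_m\tr\bG^j\bD|\le Ch^2\sqrt V,\qquad \E_m(\tr\bG^j\bD)^2\le Ch^2V\qquad(j=0,1),\\
|\E_m\tr\bG^3\bD|\le Ch^2V .
\end{gathered}
\end{equation}

For the terms of higher order, use $\bD/h=w\bF\y\y^\top\bF-\bG\bF$. Here $\|\bG\bF\|_F\le C\sqrt V$, and the rank-one part has Frobenius norm
\begin{equation}\label{eq:rankone}
w\|\bF\y\|^2=\tr\bF^2+\zeta(\bF^2)=q_m+\OO(\sqrt V)+\zeta(\bF^2).
\end{equation}
Thus $\|\bD\|_F=h(q_m+R)$, where $\E_mR^2\le CV$ by \eqref{eq:zeta}, and $|R|\le C/h$ by the definition of $\mathcal E$. It follows that
\begin{equation}\label{eq:quad}
\E_m\|\bD\|_F^2=h^2q_m^2+\OO(h^2\sqrt V),\qquad
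\E_m\|\bD\|_F^4\le Ch^4(1+h^{-2}\E_mR^2)\le Ch^2V .
\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{lem:quad}, we also have
\begin{equation}\label{eq:mixed}
\E_m\|\bG\bD\|_F^2\le Ch^2\big\{\E_m(\|\bG\bF\y\|^2\|\bF\y\|^2)+\|\bG^2\bF\|_F^2\big\}\le Ch^2V .
\end{equation}

Let $a$ be either of the two quantities $\tr\bG-\tr\bG_0$ and $\tr\bG^2-q_m$, so that $|a|\le\sqrt V$. Its increment $\xi$ is, respectively,
\[
\tr\bD\qquad\text{or}\qquad 2\tr\bG\bD+\|\bD\|_F^2-(q_{m+1}-q_m).
\]
Since $q_{m+1}-q_m=h^2q_m^2+\OO(h^4)$, \eqref{eq:lin} and \eqref{eq:quad} give $|\E_m\xi|\le Ch^2\sqrt V$ and $\E_m\xi^2\le Ch^2V$. Hence $\E_m(a+\xi)^2\le a^2+Ch^2V$. For the remaining term of $V$, expansion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:quartic}
\tr(\bG+\bD)^4\le\tr\bG^4+4\tr\bG^3\bD+8\|\bG\bD\|_F^2+3\|\bD\|_F^4 .
\end{equation}
By \eqref{eq:lin}, \eqref{eq:quad} and \eqref{eq:mixed}, the last three terms have conditional mean at most $Ch^2V$. This proves \eqref{eq:drift}.

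Consequently $(1+C/n)^{-m}V_m$ is a nonnegative supermartingale, and
\begin{equation}\label{eq:max}
\max_{m\le n}\E V_m\le CV_0,\qquad \PP\Big(\max_{m\le n}V_m>s\Big)\le CV_0/s\quad(s>0).
\end{equation}
Let $\Omega$ be the event that the recursion is never stopped and that $\mathcal E$ occurs at every step. By \eqref{eq:max} and \eqref{eq:w}, $\PP(\Omega^c)\le CV_0+n\,o(h^2)\to0$.

It remains to check by induction that, on $\Omega$, the matrix $\bB_m$ is invertible, has as many negative eigenvalues as $\bB_0$, and satisfies $\bG_m=h\bT^{1/2}\bB_m^{-1}\bT^{1/2}$. Put $\x=\bT^{1/2}\y$ and $\tilde\bB=\bB_m+h^2\bT$, so that $\bB_{m+1}=\tilde\bB-h^2\x\x^\top/\theta$. For $0\le s\le1$,
\[
\det(\bB_m+sh^2\bT)=\det\bB_m\,\det(\bI+sh\bG)\ne0 .
\]
The identity $\bB_m^{-1}-\tilde\bB^{-1}=h^2\tilde\bB^{-1}\bT\bB_m^{-1}$ gives $\bB_m^{-1}\bT^{1/2}=\tilde\bB^{-1}\bT^{1/2}(\bI+h\bG)$, and so $h\bT^{1/2}\tilde\bB^{-1}\bT^{1/2}=\bF$. Next,
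\[
\det(\tilde\bB-sh^2\x\x^\top/\theta)=(1-sh\,\y^\top\bF\y/\theta)\det\tilde\bB\ne0,
\]
because the first factor is affine in $s$, with values $1$ at $s=0$ and $(1-e)/\theta>0$ at $s=1$. No eigenvalue therefore passes through zero on the two segments from $\bB_m$ to $\bB_{m+1}$. Finally, the Sherman--Morrison formula reads
\begin{equation}\label{eq:SM}
\bB_{m+1}^{-1}=\tilde\bB^{-1}+h^2w\,\tilde\bB^{-1}\x\x^\top\tilde\bB^{-1},
\end{equation}
whence $h\bT^{1/2}\bB_{m+1}^{-1}\bT^{1/2}=\bF+hw\bF\y\y^\top\bF=\bG_{m+1}$. \eop

\section{Proofs of auxiliary lemmas}\label{sec:proofaux}

\subsection{Proof of Lemma \ref{lem:quad}}

Write $\y=(Y_1,\ldots,Y_p)^\top$. In $Q(\bA)=\sum_jA_{jj}(Y_j^2-1)+2\sum_{l<j}A_{jl}Y_jY_l$ the terms are uncorrelated, which gives the standard identity \eqref{eq:cov}. The two bounds follow, since $\|\bM\y\|^2=\|\bM\|_F^2+Q(\bM^\top\bM)$.

Given $\eta>0$, split $Y_j^2-1=b(Y_j)+r(Y_j)$ into centered parts, with $b$ bounded and $\E r(Y)^2\le\eta^2$. If $\|\bA\|_F\le1$, then $Q(\bA)$ is within $\eta$ in $L^2$ of
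\[
\sum_j\Big\{A_{jj}b(Y_j)+2Y_j\sum_{l<j}A_{jl}Y_l\Big\}.
\]
The summands are martingale differences whose $L^4$ norms are at most $C_\eta(\sum_lA_{jl}^2)^{1/2}$. By Burkholder's inequality, the sum is bounded in $L^4$ uniformly in $\bA$ and $p$. As $\eta$ is arbitrary, uniform integrability follows. \eop

\subsection{Proof of Lemma \ref{lem:step}}

We have $e=hQ(\bF)+\E_me$, where
\[
\E_me=h(\tr\bG-\tr\bG_0)-h^2\tr\bG\bF=\OO(h\sqrt V).
\]
Also $\|\bF\y\|^2=Q(\bF^2)+\OO(1)$. By Lemma \ref{lem:quad}, the square of $Z=|e|/h+\|\bF\y\|^2$ is uniformly integrable under $\PP_m$, over all $n$, $m$ and all pasts with $V\le1$. Since $\mathcal E^c\subset\{hZ>1/2\}$, we obtain $\PP_m(\mathcal E^c)=o(h^2)$.

Next, $|w-1-e|$ is at most $2e^2$ on $\mathcal E$ and at most $1+|e|$ on $\mathcal E^c$. In both cases
\[
|w-1-e|\le6hZ\min(hZ,1).
\]
Thus $\E_m(w-1-e)^2=o(h^2)$ and $\E_m|w-1-e|\le Ch^2$. This gives the rest of \eqref{eq:w}, as well as $|\E_m(w-1)|\le Ch\sqrt V$.

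Finally, $\zeta(\bA)=wQ(\bA)+(w-1)\tr\bA$, where $0\le w\le2$ and $\E_mwQ(\bA)=\E_m(w-1)Q(\bA)$. The Cauchy--Schwarz inequality and Lemma \ref{lem:quad} give \eqref{eq:zeta}. \eop

\subsection{Proof of Lemma \ref{lem:bulk}}

Let $\lambda'=(1-\eta)\lambda$ for a small constant $\eta>0$. For $j>k$, Assumption \ref{ass3} gives $\lambda'-\lambda_j\ge(1-2\eta/\kappa)(\lambda_k-\lambda_j)$. We can therefore fix $\eta<\kappa/4$, depending only on $\kappa$, so that $\psi_n'\ge\kappa/2$ on $[\lambda',\infty)$. Put $z=\psi_n(\lambda)$. Since $z\le C\lambda$, there is a constant $\epsilon\in(0,\eta]$ with $\psi_n(\lambda')\le(1-\epsilon)z$.

Both $\bT=\bSigma_2/\lambda$ and $\bT'=\bSigma_2/\lambda'$ are regular, with no eigenvalue above $1$. The path \eqref{eq:path} of $\bT$ satisfies
\[
\bI-\bB_m=\frac{1-m/n}{\lambda}\bSigma_2+\frac{1}{n\psi_n(\lambda)}\sum_{j\le m}\bSigma_2^{1/2}\y_j\y_j^\top\bSigma_2^{1/2},
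\]
and the path $\bB_m'$ of $\bT'$ satisfies the same formula with $\lambda'$. Hence $\bI-\bB_m\preceq(1-\epsilon)(\bI-\bB_m')$. By Lemma \ref{lem:key}, w.h.p.\ all $\bB_m'$ are positive definite, and then $\bB_m\succeq\epsilon\bI$ for all $m$. In particular the eigenvalues $\beta_j=\mu_j(\bS(\bSigma_2))$ are at most $(1-\epsilon)z$.

We now follow $\tr\bB_m^{-1}$, in the notation of Section \ref{sec:proofkey}. On $\Omega$, \eqref{eq:SM} and the identities preceding it give
\[
\tr\bB_{m+1}^{-1}-\tr\bB_m^{-1}=h^2\zeta(\bA)-h^3\tr\bA\bG,\qquad \bA=\bT^{1/2}\tilde\bB^{-2}\bT^{1/2}.
\]
At a step with $V\le1$ and $\bB_m\succeq\epsilon\bI$, we have $\|\bA\|\le\epsilon^{-2}$, so $\|\bA\|_F\le C/h$ and $\tr\bA\le C/h^2$. By \eqref{eq:zeta}, the right side has conditional mean $\OO(h\sqrt V)$ and conditional second moment $\OO(h^2)$. Here $V_0=\OO(h^2)$, so $\E\sqrt{V_m}\le Ch$ by \eqref{eq:max}. The sum of the right sides over these steps is therefore bounded in $L^1$. Since w.h.p.\ all steps are of this kind, $\tr\bB_n^{-1}=\tr\bB_0^{-1}+\Op(1)$. Subtracting $p$ from both sides, we get
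\[
\sum_{j=1}^p\frac{\beta_j}{z-\beta_j}=n\{\theta_n(\lambda)-1\}+\Op(1).
\]

As in HZGZ, we finish by interlacing. By \eqref{eq:weyl}, $\beta_j\le d_j\le\beta_{j-k}$ for $j>k$, and in particular $d_{k+1}\le(1-\epsilon)z$. On $[0,(1-\epsilon)z]$ the function $x/(z-x)$ is increasing with values in $[0,1/\epsilon]$. So the left side above differs from $n\{\hat\theta_n(z)-1\}$ by at most $k/\epsilon$. \eop

\subsection{Proof of Lemma \ref{lem:clt}}

Let $\bv_m=\bG_m\bu/h$. Then $\bv_0=\bu$, and $\bu^\top\bv_n=\bu^\top\bB_n^{-1}\bu/2$ on $\Omega$. With $\bv=\bv_m$ and $\bff=\bF\bu/h=(\bI+h\bG)^{-1}\bv$, formula \eqref{eq:D} gives
\[
\bg=\bv_{m+1}-\bv_m=h\bF(w\y\y^\top-\bI-h\bG)\bff=h\{w(\bff^\top\y)\bF\y-\bF\bv\}.
\]
To identify the variance, we first show that
\[
W_m=(\|\bv_m\|^2-\ell_m)^2+\sum_j(v_{mj}-u_j)^4,\qquad \ell_m=\frac1{1-q_0m/n},
\]
stays small. Stop at the first $m$ with $V_m>\sqrt{V_0}$ or $W_m>1$. Before then, $V=o(1)$, $\|\bF\|=o(1)$, $\|\bv\|\le C$ and $\|\bff-\bv\|\le Ch$.

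For a unit vector $\ba$, apply \eqref{eq:zeta} to the symmetric part of $\bff\ba^\top\bF$, whose trace and Frobenius norm are $o(1)$. This gives, uniformly in $\ba$,
\begin{equation}\label{eq:g1}
\E_m\ba^\top\bg=o(h^2),\qquad \E_m(\ba^\top\bg)^2=o(h^2).
\end{equation}
Next, $\|\bg\|/h=w|\bff^\top\y|\,\|\bF\y\|+o(1)$. By \eqref{eq:rankone} and Lemma \ref{lem:step}, $\E_m(w^2\|\bF\y\|^2-q_m)^2=o(1)$. Moreover, $(\bff^\top\y)^4$ is uniformly integrable by Lemma \ref{lem:quad}, and $h\|\bF\y\|^2\le1$ whenever $w\ne0$. Hence
\begin{equation}\label{eq:g2}
\begin{gathered}
\E_m\|\bg\|^2=h^2q_m\|\bv\|^2+o(h^2),\\
\E_m\|\bg\|^4\le Ch^2\,\E_m\big\{(\bff^\top\y)^4\min(1,h\|\bF\y\|^2)\big\}+o(h^4)=o(h^2).
\end{gathered}
\end{equation}
Since $\ell_{m+1}-\ell_m=h^2q_m\ell_m+\OO(h^4)$, the increment of $b=\|\bv\|^2-\ell_m$ has conditional mean $h^2q_mb+o(h^2)$ and conditional second moment $o(h^2)$. By the scalar case of \eqref{eq:quartic}, with \eqref{eq:g1} and \eqref{eq:g2}, the second term of $W_m$ grows by at most $o(h^2)$ in conditional mean. Thus
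\[
\E_mW_{m+1}\le(1+Ch^2)W_m+\eta_nh^2
\]
for a deterministic $\eta_n\to0$. So $W_m+\eta_n$ satisfies \eqref{eq:drift} and starts at $\eta_n$. As in \eqref{eq:max}, the stopped process obeys $\max_mW_m\to0$ in probability. Together with \eqref{eq:max} for $s=\sqrt{V_0}$, this shows that w.h.p.\ we never stop.

Now $\sqrt n(\bu^\top\bv_n-1)$ is the sum over the steps of
\[
\bu^\top\bg/h=hQ(\bff\bff^\top)+h\rho,\qquad \rho=(w-1)(\bff^\top\y)^2-h\bff^\top\bG\bff .
\]
Since $|w-1|\le1$, \eqref{eq:w} and uniform integrability give $\E_m\rho^2=o(1)$. By \eqref{eq:w} again,
\[
\E_m\rho=\E_m\{e(\bff^\top\y)^2\}+o(h)=\|\bff\|^2\E_me+h\,\E_mQ(\bF)Q(\bff\bff^\top)+o(h)=o(h),
\]
because the covariance is at most $C\|\bF\|\|\bff\|^2$ in absolute value by \eqref{eq:cov}. The stopped sum of the terms $h\rho$ therefore tends to zero in $L^2$.

The terms $hQ(\bff\bff^\top)$, up to the stopping time, are martingale differences, and they satisfy the Lindeberg condition by Lemma \ref{lem:quad}. Their conditional variances are $h^2\{2\|\bff\|^4+(\nu_4-3)\sum_jf_j^4\}$. As $\max_mW_m\to0$ in probability, these add up to
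\[
2\int_0^1\frac{dt}{(1-q_0t)^2}+(\nu_4-3)\sum_ju_j^4+o_p(1)=\tau^2+o_p(1).
\]
The martingale central limit theorem completes the proof. \eop

\begin{thebibliography}{99}

\bibitem[Bai and Ding(2012)]{Bai:Ding:2012}
Bai, Z.~D. and Ding, X. (2012), ``Estimation of spiked eigenvalues in spiked models,'' \textit{Random Matrices: Theory and Applications}, 1, 1150011.

\bibitem[Bai and Silverstein(1998)]{Bai:Silverstein:1998}
Bai, Z.~D. and Silverstein, J.~W. (1998), ``No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices,'' \textit{The Annals of Probability}, 26, 316--345.

\bibitem[Bai and Silverstein(1999)]{Bai:Silverstein:1999}
--- (1999), ``Exact separation of eigenvalues of large dimensional sample covariance matrices,'' \textit{The Annals of Probability}, 27, 1536--1555.

\bibitem[Bai and Silverstein(2004)]{Bai:Silverstein:2004}
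--- (2004), ``CLT for linear spectral statistics of large-dimensional sample covariance matrices,'' \textit{The Annals of Probability}, 32, 553--605.

\bibitem[Bai and Yao(2008)]{Bai:Yao:2008}
Bai, Z.~D. and Yao, J.~F. (2008), ``Central limit theorems for eigenvalues in a spiked population model,'' \textit{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 44, 447--474.

\bibitem[Bai and Yao(2012)]{Bai:Yao:2012}
--- (2012), ``On sample eigenvalues in a generalized spiked population model,'' \textit{Journal of Multivariate Analysis}, 106, 167--177.

\bibitem[Baik et~al.(2005)]{BBP:2005}
Baik, J., Ben Arous, G., and P\'ech\'e, S. (2005), ``Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices,'' \textit{The Annals of Probability}, 33, 1643--1697.

\bibitem[Baik and Silverstein(2006)]{Baik:Silverstein:2006}
Baik, J. and Silverstein, J.~W. (2006), ``Eigenvalues of large sample covariance matrices of spiked population models,'' \textit{Journal of Multivariate Analysis}, 97, 1382--1408.

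\bibitem[Batson et~al.(2012)]{BSS:2012}
Batson, J., Spielman, D.~A., and Srivastava, N. (2012), ``Twice-Ramanujan sparsifiers,'' \textit{SIAM Journal on Computing}, 41, 1704--1721.

\bibitem[Cai et~al.(2020)]{Cai:Han:Pan:2020}
Cai, T.~T., Han, X., and Pan, G. (2020), ``Limiting laws for divergent spiked eigenvalues and largest nonspiked eigenvalue of sample covariance matrices,'' \textit{The Annals of Statistics}, 48, 1255--1280.

\bibitem[Chafa\"{\i} and Tikhomirov(2018)]{Chafai:Tikhomirov:2018}
Chafa\"{\i}, D. and Tikhomirov, K. (2018), ``On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence,'' \textit{Probability Theory and Related Fields}, 170, 847--889; arXiv:1509.02231.

\bibitem[Cheng and Montanari(2024)]{Cheng:Montanari:2024}
Cheng, C. and Montanari, A. (2024), ``Dimension free ridge regression,'' \textit{The Annals of Statistics}, 52, 2879--2912; arXiv:2210.08571.

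\bibitem[Hall and Heyde(1980)]{Hall:Heyde:1980}
Hall, P. and Heyde, C.~C. (1980), \textit{Martingale Limit Theory and Its Application}, Academic Press, New York.

\bibitem[Hu et~al.(2020)]{HZGZ}
Hu, J., Zhang, J., Guo, J., and Zhu, J. (2020), ``Limiting laws and consistent estimation criteria for fixed and diverging number of spiked eigenvalues,'' arXiv:2012.08371. Theorem numbers refer to the revised version.

\bibitem[Huang(2018)]{Huang:2018}
Huang, J. (2018), ``Mesoscopic perturbations of large random matrices,'' \textit{Random Matrices: Theory and Applications}, 7, 1850004; arXiv:1412.4193.

\bibitem[Johnstone(2001)]{Johnstone:2001}
Johnstone, I.~M. (2001), ``On the distribution of the largest eigenvalue in principal components analysis,'' \textit{The Annals of Statistics}, 29, 295--327.

\bibitem[Paul(2007)]{Paul:2007}
Paul, D. (2007), ``Asymptotics of sample eigenstructure for a large dimensional spiked covariance model,'' \textit{Statistica Sinica}, 17, 1617--1642.

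\bibitem[Srivastava and Vershynin(2013)]{Srivastava:Vershynin:2013}
Srivastava, N. and Vershynin, R. (2013), ``Covariance estimation for distributions with $2+\varepsilon$ moments,'' \textit{The Annals of Probability}, 41, 3081--3111.

\bibitem[von Soosten and Warzel(2019)]{vonSoosten:Warzel:2019}
von Soosten, P. and Warzel, S. (2019), ``Random characteristics for Wigner matrices,'' \textit{Electronic Communications in Probability}, 24; arXiv:1906.10677.

\bibitem[Zhang et~al.(2022)]{Zhang:2022}
Zhang, Z., Zheng, S., Pan, G., and Zhong, P. (2022), ``Asymptotic independence of spiked eigenvalues and linear spectral statistics for large sample covariance matrices,'' \textit{The Annals of Statistics}, 50, 2205--2230.

\end{thebibliography}
\end{document}
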